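\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Sthm}{Theorem}
\renewcommand{\theSthm}{\Alph{Sthm}}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Hat}{H^1_{at}(L)}

\title[Hardy spaces of contraction semigroups]{Atomic decompositions for Hardy spaces of contraction semigroups on $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

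\begin{document}

\begin{abstract}
Let $\exp(-tL)$ be an arbitrary strongly continuous semigroup of contractions on $L^1(X)$, where $X$ is a $\sigma$-finite measure space. We assume no metric, kernel bounds, symmetry, locality, or positivity. For $\nu\in(0,1)$ we prove an atomic decomposition of the Hardy space
$$H^1(L^\nu)=\Big\{f\in L^1(X)\ :\ \sup_{t>0}|\exp(-tL^\nu)f|\in L^1(X)\Big\}.$$
This space does not depend on $\nu$, it is characterized by the Littlewood--Paley function, and it is the largest subspace of $L^1(X)$ on which $L$ has a bounded holomorphic functional calculus. The constants do not depend on $X$ or $L$.

For positive semigroups we show that the maximal operator of $\exp(-tL)$ itself defines the same space if and only if the semigroup is bounded analytic on $L^1(X)$. We also obtain a John--Nirenberg inequality and an interpolation theorem.
\end{abstract}

\maketitle

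\section{Background and main results}

\subsection{Introduction}
The classical Hardy space $H^1(\RR^d)$ consists of the integrable functions $f$ for which
$$\sup_{t>0}|\exp(t\Delta)f|\in L^1(\RR^d).$$
Fefferman and Stein \cite{FS} showed that nothing changes if the heat semigroup is replaced by the Poisson semigroup, or the maximal function by a square function. Coifman \cite{Co} and Latter \cite{La} proved that $H^1(\RR^d)$ is spanned by atoms, that is, normalized bounded functions that live on a ball and have integral zero. Theories of the same shape exist for martingales (Davis \cite{Da}) and for measure-preserving flows (Coifman and Weiss \cite{CW73}).

Afterwards the Laplacian was replaced by other operators $L$. Square functions, molecules, atoms, and duality were studied in \cite{DY,HM,HLMMY}. Song and Yan \cite{SY} obtained the maximal characterization for self-adjoint operators with Gaussian bounds, and explicit atoms for particular classes of operators were found in \cite{DZ,DP,PSY}. Our starting point is the work of Kania-Strojec, Plewa, and Preisner \cite{KPP}. Under three kernel estimates they decompose the maximal Hardy space $H^1(L)$ into atoms. Under stronger estimates they treat sums $L_1+\dots+L_N$ and prove that $H^1(L^\nu)=H^1(L)$ for $\nu\in(0,1)$. All these results on operators need a doubling metric measure space and pointwise or off-diagonal bounds for the semigroup.

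For $1<p<\infty$ the Littlewood--Paley theory of Stein \cite{St} needs no geometry. At $p=1$ the abstract results known to us concern symmetric Markov semigroups and spaces defined by martingales, conical square functions, or mean oscillation, often under additional conditions, see \cite{Va,Mei,JM,FMS}. Examples show that maximal functions are delicate once doubling fails. On Damek--Ricci spaces the heat and the Poisson maximal functions define different Hardy spaces \cite{MMVV}. On an $ax+b$ group the natural geometric atoms span only a part of the heat maximal Hardy space \cite{SV}.

This leaves two questions. Which semigroups have a maximal Hardy space with an atomic decomposition and a square function characterization? And when is $H^1(L)=H^1(L^\nu)$? We show that for subordinate semigroups the first property holds for \emph{every} contraction semigroup on $L^1$. For positive contraction semigroups we answer the second question by a necessary and sufficient condition.

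\subsection{Notation}
Let $(X,\mu)$ be a $\sigma$-finite measure space. Functions are complex-valued and $\norm{\cdot}_p$ is the norm of $L^p(X)$. Our only standing assumption is the following:
\begin{equation}\label{a0}\tag{$A_0$}
T_t=\exp(-tL)\ \text{ is a strongly continuous semigroup of contractions on } L^1(X).
\end{equation}
By a theorem of Kipnis \cite{Ki} and Kubokawa \cite{Ku}, there is a positive semigroup $\wt T_t$ that satisfies \eqref{a0} and dominates $T_t$, that is, $|T_tf|\le \wt T_t|f|$. We fix any such semigroup. If $T_t$ is positive, one may take $\wt T_t=T_t$. For $r>0$ put
$$R(r)=(I+rL)^{-1}=\int_0^\infty e^{-s}\,T_{rs}\,ds,\qquad \wt R(r)=\int_0^\infty e^{-s}\,\wt T_{rs}\,ds .$$

\begin{Defn}\label{def_atom}
A function $a$ is an \emph{atom} if one of the following holds:
\begin{itemize}
\item[(i)] there are $r>0$, a function $\sigma\ge0$ with $\norm{\sigma}_1\le1$, and a function $g$ such that
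$$a=g-R(r)g,\qquad |g|\le \wt R(r)\sigma;$$
\item[(ii)] $La=0$ and $\norm{a}_1\le 1$.
\end{itemize}
\end{Defn}

For $L=-\Delta$ the function $\wt R(r)\sigma$ is an average of bumps of width $\sqrt r$. It plays the role of $|B|^{-1}\chi_B$, and subtracting $R(r)g$ plays the role of subtracting the mean. The space $\Hat$ consists of the sums $f=\sum_i\la_ia_i$, where the $a_i$ are atoms and $\sum_i|\la_i|<\infty$. It is a Banach space with the norm $\norm{f}_{at}=\inf\sum_i|\la_i|$.

For $\nu\in(0,1]$ let $K_{t,\nu}=\exp(-tL^\nu)$. Define $H^1(L^\nu)$ as the space of all $f\in L^1(X)$ with
$$\norm{f}_{H^1(L^\nu)}=\Big\|\sup_{t>0}|K_{t,\nu}f|\Big\|_1<\infty .$$
Suprema of continuous families in $L^1(X)$ are taken over rational parameters. For $\nu<1$ the Littlewood--Paley function is
$$G_\nu f=\Big(\int_0^\infty|t\,\partial_tK_{t,\nu}f|^2\,\frac{dt}t\Big)^{1/2}.$$
For $k\in\ZZ$ we write $R_k=R(2^{-k})$, $\wt R_k=\wt R(2^{-k})$, $D_k=R_{k+1}-R_k$, and
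$$Mf=\sup_{k\in\ZZ}|R_kf|,\qquad Sf=\Big(\sum_{k\in\ZZ}|D_kf|^2\Big)^{1/2}.$$
Finally, for $\theta\in(\pi/2,\pi)$ let $\Psi_\theta$ be the class of holomorphic functions $m$ on the sector $|\arg z|<\theta$ such that $|m(z)|\le C\min(|z|,|z|^{-1})^\e$ for some $C,\e>0$. The supremum of $|m|$ on this sector is denoted by $\norm m_\infty$. The operators $m(L)$ are recalled in Subsection \ref{ssec_calc}.

\subsection{Main results}
In all the equivalences below $f$ is an arbitrary function in $L^1(X)$, and one side is finite if and only if the other is. The first theorem concerns the resolvent and is the basis for the rest.

\begin{Sthm}\label{thmA}
Assume \eqref{a0}. Then, with absolute constants,
$$\norm f_{at}\simeq\norm{Mf}_1\simeq\norm f_1+\norm{Sf}_1 .$$
\end{Sthm}

In particular, $\Hat$ does not depend on the choice of $\wt T_t$. Our first main result is the Fefferman--Stein theorem together with an atomic decomposition, under \eqref{a0} alone.

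\begin{Sthm}\label{thmB}
Assume \eqref{a0}. For every $\nu\in(0,1)$ we have $H^1(L^\nu)=\Hat$ and
\begin{equation}\label{B1}
\norm f_{H^1(L^\nu)}\simeq\norm f_{at}\simeq\norm f_1+\norm{G_\nu f}_1,
\end{equation}
with constants depending only on $\nu$. Moreover, for $\theta\in(\pi/2,\pi)$,
\begin{gather}
\norm{m(L)f}_{at}\le C\norm m_\infty\norm f_{at},\qquad m\in\Psi_\theta,\label{B2}\\
\norm f_{at}\simeq\norm f_1+\sup\big\{\norm{m(L)f}_1\ :\ m\in\Psi_\theta,\ \norm m_\infty\le1\big\},\label{B3}
\end{gather}
with constants depending only on $\theta$.
\end{Sthm}

By \eqref{B2} and \eqref{B3}, $\Hat$ is the largest Banach space continuously embedded in $L^1(X)$ on which $L$ has a bounded holomorphic calculus of angle $\theta$. If $\ker L=\{0\}$, then the term $\norm f_1$ can be omitted in Theorems \ref{thmA} and \ref{thmB}.

Our second main result concerns $\nu=1$. The semigroup is called bounded analytic on $L^1(X)$ if $T_t$ maps $L^1(X)$ into the domain of $L$ for $t>0$ and
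\begin{equation}\label{a1}\tag{$A_1$}
\sup_{t>0}\norm{tLT_t}_{L^1\to L^1}<\infty .
\end{equation}

\begin{Sthm}\label{thmC}
Assume \eqref{a0}. If \eqref{a1} holds, then $H^1(L)=\Hat$, and the norms are equivalent with constants depending only on the supremum in \eqref{a1}. Conversely, if $T_t$ is positive and $H^1(L)=\Hat$, then \eqref{a1} holds.
\end{Sthm}

So for a positive semigroup the identity $H^1(L)=H^1(L^\nu)$ is equivalent to \eqref{a1}. The example $T_t=e^{it}I$ shows that positivity is needed in the converse.

The last theorem shows that $\Hat$ has two further properties expected of a Hardy space. For $b\in L^\infty(X)$ and $1\le p<\infty$ put
$$\norm b_{BMO_p}=\sup_{r>0}\big\|\wt R(r)^*\,|b-R(r)^*b|^p\big\|_\infty^{1/p},$$
where the star denotes the adjoint acting on $L^\infty(X)$.

\begin{Sthm}\label{thmD}
Assume \eqref{a0}.
\begin{enumerate}
\item For $b\in L^\infty(X)$ the norm of the functional $f\mapsto\int fb\,d\mu$ on the space
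$$\{f\in\Hat\ :\ \norm{R(r)f}_1\to0\text{ as }r\to\infty\}$$
equals $\norm b_{BMO_1}$. Moreover, $\norm b_{BMO_p}\le Cp\norm b_{BMO_1}$ with an absolute constant $C$.
\item Suppose that $\wt T_t$ is also contractive in the $L^\infty$ norm. Let $U$ be a bounded linear operator on $L^2(X)$ such that $\norm{Uf}_1\le C\norm f_{at}$ for $f\in\Hat\cap L^2(X)$. Then $U$ is bounded on $L^p(X)$ for $1<p<2$.
\end{enumerate}
\end{Sthm}

The usual proofs cover a level set of the maximal function by Whitney balls. Here there are no balls, and level sets have no intrinsic meaning. We work instead with the running maximum of $|R_jf|$ and the running square function. Both are convex functions of the sequence $(R_jf)_j$, and the resolvent identity expresses $R_kR_jf$ pointwise through the same sequence. It follows that both are subinvariant for $\wt R_k$, up to errors that are summable in $k$. This is the main new observation, and it replaces all regularity of kernels.

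Several other ideas are borrowed. The telescoping of a convex function and the weighted Cauchy--Schwarz inequality come from the proofs of Davis' inequality by Burkholder \cite{Bu} and Garsia \cite{Ga}. The splitting in Lemma \ref{lem_syn} is modeled on the Davis decomposition \cite{Da} and on tent spaces \cite{CMS}. The passage from $L^2$ atoms to bounded atoms by iteration follows the scheme of \cite{CW77}. The converse in Theorem \ref{thmC} is a quantitative form of the Perron--Frobenius argument for cyclicity of the peripheral spectrum.

\begin{Rem}
Our atoms depend on $L$ and are less explicit than those of \cite{KPP}. Also, we do not treat semigroups that are bounded on $L^1(X)$ but not contractive, such as the Bessel semigroup of \cite{KPP} with $0<\beta<1$. So our results do not contain those of \cite{KPP}.
\end{Rem}

\subsection{Applications}\label{ssec_appl}
Theorems \ref{thmA} and \ref{thmB} apply without any verification to convolution semigroups of measures of total variation at most one, to continuous-time Markov chains, and to measure-preserving flows. Taking $L=I-P$, they also apply to a single contraction $P$ on $L^1(X)$. We list some cases in which more can be said.

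\subsubsection{\bf Sums of operators}
Let $L_i$ satisfy \eqref{a0} on $L^1(X_i)$, $i=1,\dots,N$. As in \cite{KPP}, the sum of such operators means the generator of the product semigroup on $X_1\times\dots\times X_N$. Theorem \ref{thmB} holds for the sum with constants independent of $N$.

\begin{Cor}\label{cor_sum}
Let $\nu_i\in(0,1]$, and assume that $L_i$ satisfies \eqref{a1} whenever $\nu_i=1$. Put $L=L_1^{\nu_1}+\dots+L_N^{\nu_N}$. Then $H^1(L)=H^1(L^\nu)=\Hat$ for all $\nu\in(0,1)$.
\end{Cor}

One may take for $L_i$ any Schr\"odinger operator with $0\le V\in L^1_{loc}$, including the Bessel and Laguerre operators of \cite{KPP} with $\beta\ge1$ and $\alpha\ge1/2$. For these \eqref{a1} follows from the Gaussian bounds, see \cite[Ch.~6]{Ou}. The factors with $\nu_i<1$ are completely arbitrary.

\subsubsection{\bf Nondoubling spaces}
Let $G=\RR^2\rtimes\RR_+$ carry the right Haar measure, and let $L_G$ be the distinguished left-invariant Laplacian studied in \cite{SV}. The next corollary gives atoms that span the whole heat maximal Hardy space on $G$.

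\begin{Cor}\label{cor_exp}
We have $H^1(L_G)=H^1(L_G^\nu)=H^1_{at}(L_G)$ for $\nu\in(0,1)$. In contrast, if $L$ is the Ornstein--Uhlenbeck operator with the Gaussian measure, or the Laplace--Beltrami operator on a real hyperbolic space, then $H^1(L)\subsetneq H^1(L^\nu)=\Hat$.
\end{Cor}

For hyperbolic spaces and $\nu=1/2$ the strict inclusion is due to \cite{MMVV}.

\subsubsection{\bf Martingales}
Since the constants in \eqref{B1} are universal, Davis' inequality \cite{Da} is a limiting case of Theorem \ref{thmB}, see Subsection \ref{ssec_mart}.

\subsection{Organization of the paper}
Section \ref{sec2} collects resolvent identities, two weighted estimates, and known facts on functional calculus. Theorems \ref{thmA}--\ref{thmD} are proved in Section \ref{sec3}, and the applications are justified in Section \ref{sec4}. The letter $C$ stands for a constant that never depends on $X$ or $L$, unless this is clear from the statement. We use the convention $0/0=0$.

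\section{Preliminaries}\label{sec2}

\subsection{Auxiliary estimates}
The operators $R(r)$ and $\wt R(r)$ are contractions on $L^1(X)$, and $|R(r)f|\le\wt R(r)|f|$. Both families satisfy the resolvent identity
$$(r-s)R(s)R(r)=rR(r)-sR(s).$$
From this and the integral formula for $\wt R(r)$ we get, for $\sigma\ge0$, $t>0$, and $0<s<r$,
\begin{equation}\label{exc}
\wt T_t\wt R(r)\sigma\le e^{t/r}\wt R(r)\sigma,\qquad \wt R(s)\sigma\le\frac rs\wt R(r)\sigma,\qquad \wt R(s)\wt R(r)\sigma\le\frac r{r-s}\wt R(r)\sigma .
\end{equation}
The resolvent identity also gives
\begin{gather}
R_kR_{k+1}=R_k-D_k,\qquad D_k=\tfrac12(I-R_k)R_{k+1}=2^{-k-1}LR_kR_{k+1},\label{mid}\\
R_j-R_kR_j=\frac{R_k-R_j}{2^{k-j}-1},\qquad j<k.\label{old}
\end{gather}
Since $R(r/2)-R(r)=\frac12(I-R(r))R(r/2)$ and $\frac12|R(r/2)g|\le\wt R(r)|g|$, we see that
\begin{equation}\label{simple}
R(r/2)g-R(r)g\ \text{ is an atom whenever } \norm g_1\le1 .
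\end{equation}

Put $P_k=3R_k^2-2R_k^3$ and $Q_k=D_k(9I-2D_k)$. If $xy=2x-y$, then
$$3(x+y)-2(x^2+xy+y^2)=9(y-x)-2(y-x)^2.$$
Taking $x=R_k$ and $y=R_{k+1}$ we obtain $P_{k+1}-P_k=Q_kD_k$. Hence
\begin{equation}\label{repr}
P_Nf-P_{-N}f=\sum_{-N\le k<N}Q_kD_kf .
\end{equation}
Note that $\norm{P_kf}_1\le5\norm f_1$, that $P_Nf\to f$ in $L^1(X)$ as $N\to\infty$, and that
\begin{equation}\label{low}
\norm{(T_t-I)P_{-N}f}_1\le t\norm{LP_{-N}f}_1\le10\,t\,2^{-N}\norm f_1 .
\end{equation}

We extend $\wt R_k$ to all nonnegative measurable functions by monotone convergence. By positivity,
\begin{equation}\label{vec}
\Big(\sum_j\big(\wt R_k|f_j|\big)^2\Big)^{1/2}\le\wt R_k\Big(\sum_j|f_j|^2\Big)^{1/2}.
\end{equation}

\subsection{Weighted estimates}
Let $w=\wt R(r)\sigma$ with $0\le\sigma\in L^1(X)$. Denote by $\HH_w$ the Hilbert space of functions $g$ that vanish on $\{w=0\}$ and satisfy $\norm g_w^2=\int|g|^2w^{-1}d\mu<\infty$. Clearly, $\norm g_1\le\norm\sigma_1^{1/2}\norm g_w$.

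\begin{Lem}\label{lem_H}
The operators $T_t$ form a strongly continuous semigroup on $\HH_w$, and $\norm{T_tg}_w\le e^{t/(2r)}\norm g_w$. Suppose that $r=2^{-j}$ and $\sum_{k\ge j}\norm{F_k}_w^2<\infty$. Then the series $\sum_{k\ge j}Q_kF_k$ converges in $\HH_w$ to $g-R_jg$, where
$$\norm g_w^2\le C\sum_{k\ge j}\norm{F_k}_w^2 .$$
\end{Lem}

\begin{proof}
By the Cauchy--Schwarz inequality for the positive operator $\wt T_t$ and by \eqref{exc},
$$|T_tg|^2\le\wt T_tw\cdot\wt T_t(|g|^2/w)\le e^{t/r}w\cdot\wt T_t(|g|^2/w).$$
This gives the norm bound. If $g/w$ is bounded and $t\le r$, then $\norm{T_tg-g}_w^2\le C_g\norm{T_tg-g}_1$. Such $g$ are dense, so the semigroup is strongly continuous.

Let $r=2^{-j}$ and $k\ge j$. On $\HH_w$ we have $\norm{R_k}\le(1-2^{j-k-1})^{-1}\le1+2^{j-k}$. In this proof a star denotes the Hilbert space adjoint. By \eqref{mid} and the parallelogram law,
\begin{equation}\label{par}
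\norm{R_k^*v}_w^2+\norm{D_k^*v}_w^2=\tfrac12\norm{R_{k+1}^*v}_w^2+\tfrac12\norm{R_k^*R_{k+1}^*v}_w^2 .
\end{equation}
The right-hand side is at most $\norm{R_{k+1}^*v}_w^2+C2^{j-k}\norm v_w^2$. Summing over $k$ we get $\sum_{k\ge j}\norm{D_k^*v}_w^2\le C\norm v_w^2$. By duality, $\norm{\sum_kD_kB_k}_w^2\le C\sum_k\norm{B_k}_w^2$ for all $B_k\in\HH_w$.

Take $B_k=(9I-2D_k)F_k$, so that $Q_kF_k=D_kB_k$ and $\norm{B_k}_w\le C\norm{F_k}_w$. Since $I-R_j=2^{-j}LR_j$, it follows from \eqref{mid} that
$$D_k=(I-R_j)\big(D_k+2^{j-k-1}R_kR_{k+1}\big).$$
So we may take $g=\sum_{k\ge j}D_kB_k+\sum_{k\ge j}2^{j-k-1}R_kR_{k+1}B_k$.
\end{proof}

For $1<q<\infty$ we define \emph{$q$-atoms} as in Definition \ref{def_atom}, but we replace the bound $|g|\le w$, where $w=\wt R(r)\sigma$, by
$$g=\varphi w,\qquad \int|\varphi|^qw\,d\mu\le1 .$$
Every atom is a $q$-atom, since $\int w\,d\mu\le1$.

We shall use the Dunford--Schwartz maximal theorem \cite[Thm.~VIII.7.7]{DS}. It says that if a strongly continuous semigroup $U_t$ on $L^1$ is contractive in both the $L^1$ and the $L^\infty$ norm, then $\mathcal E\varphi=\sup_{t>0}|t^{-1}\int_0^tU_s\varphi\,ds|$ satisfies $\norm{\mathcal E\varphi}_q\le C\frac q{q-1}\norm\varphi_q$.

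\begin{Lem}\label{lem_q}
If $a$ is a $q$-atom, then $\norm{Ma}_1\le Cq/(q-1)$.
\end{Lem}

\begin{proof}
For atoms of type (ii) we have $Ma=|a|$. Let $a=g-R(r)g$ with $g=\varphi w$ as above, and note that $\norm g_1\le1$. We have $R_ka=2^kr(I-R_k)R(r)g$, so the sum of $\norm{R_ka}_1$ over all $k$ with $2^{-k}>r/2$ is at most $8$.

Let $s=2^{-k}\le r/2$. By \eqref{exc}, $|R(s)R(r)g|\le2\wt R(r)|g|$. Again by \eqref{exc}, the semigroup $U_t\varphi=e^{-t/r}w^{-1}\wt T_t(w\varphi)$ is positive and contractive on $L^1(w\,d\mu)$ and on $L^\infty(w\,d\mu)$. Moreover,
$$|R(s)g|\le w\int_0^\infty s^{-1}e^{-t(1/s-1/r)}\,U_t|\varphi|\,dt\le2w\,\mathcal E|\varphi| .$$
The measure $w\,d\mu$ has mass at most one, so $\int w\,\mathcal E|\varphi|\,d\mu\le Cq/(q-1)$.
\end{proof}

\subsection{Functional calculus}\label{ssec_calc}
Fix $\theta\in(\pi/2,\pi)$. Let $\Gamma$ be the positively oriented boundary of the sector $|\arg z|<\theta/2+\pi/4$. On $\Gamma$ we have $\norm{(z-L)^{-1}}\le C/|z|$. For $m\in\Psi_\theta$ one defines
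\begin{equation}\label{calc}
m(L)=\frac1{2\pi i}\int_\Gamma m(z)(z-L)^{-1}dz,\qquad\text{so that}\qquad \norm{m(L)}_{L^1\to L^1}\le C\int_\Gamma|m(z)|\frac{|dz|}{|z|}.
\end{equation}
We use the following standard facts, see \cite[Ch.~2, 3, and 7]{Ha}.
\begin{itemize}
\item The calculus is multiplicative and compatible with resolvents, with translations $L\mapsto L+c$, $c>0$, and with fractional powers. In particular, if $\nu\theta<\pi/2$, then $K_{t,\nu}-R(r)$ corresponds to $e^{-tz^\nu}-(1+rz)^{-1}$.
\item $\ker L^\nu=\ker L$, and $m(L)$ vanishes on this space.
\item If $-A$ generates a contraction semigroup on a Hilbert space, then $\norm{m(A)}\le\norm m_\infty$ (von Neumann's inequality).
\end{itemize}
Observe that $D_k=\delta(2^{-k}L)$, where $\delta(z)=(1+z/2)^{-1}-(1+z)^{-1}$, and that $\sum_k|\delta(2^{-k}z)|\le C$ on the sector $|\arg z|<\theta$.

By Bochner's subordination formula, $K_{t,\nu}$ is an average of the operators $T_s$ with respect to a probability measure. Thus $K_{t,\nu}$ satisfies \eqref{a0} and is dominated by the semigroup subordinate to $\wt T_t$. For its resolvent we have Kato's formula \cite{Ka}:
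\begin{equation}\label{kato}
\big(I+(rL)^\nu\big)^{-1}=\frac{\sin\pi\nu}\pi\int_0^\infty\frac{R(rs)}{s^\nu+2\cos\pi\nu+s^{-\nu}}\,\frac{ds}s .
\end{equation}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB}, \ref{thmC}, and \ref{thmD}}\label{sec3}

Given $f\in L^1(X)$, we write $u_k=R_kf$ and $d_k=D_kf$. By \eqref{mid},
\begin{equation}\label{pm}
u_k+d_k=u_{k+1},\qquad u_k-d_k=R_ku_{k+1}.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}
We need three lemmas. For $z\in\CC$ and $w\ge0$ let $\Phi(z,w)=(|z|^2+w^2)^{1/2}$. The smaller eigenvalue of the Hessian of $\Phi$ in $z$ is $w^2\Phi^{-3}$, which is at least $1/(32w)$ for $|z|\le3w$. Therefore, at every point where $|u_k|\le w$ and $|u_{k+1}|\le w$, \eqref{pm} gives
\begin{equation}\label{conv}
\frac{|d_k|^2}{32w}\le\Phi(u_{k+1},w)+\Phi(R_ku_{k+1},w)-2\Phi(u_k,w).
\end{equation}

\begin{Lem}\label{lem_MS}
We have $\norm{Sf}_1\le C\norm{Mf}_1$.
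\end{Lem}

\begin{proof}
Assume that $Mf\in L^1(X)$ and fix $N\ge1$. For $k\ge-N$ put
$$w_k=\max_{-N\le j\le k+1}\big(2-2^{j-k-1}\big)|u_j|,\qquad e_k=(w_k-\wt R_kw_k)_+ .$$
The coefficients lie in $[1,2)$ and increase with $k$. Hence $|u_j|\le w_k$ for $-N\le j\le k+1$, and $w_k\le w_{k+1}\le2Mf$. We claim that
\begin{equation}\label{ek}
e_k\le64\,(w_{k+1}-w_k).
\end{equation}

Fix a point and an index $j$ at which the maximum defining $w_k$ is attained. At this point $|u_j|\ge w_k/2$, so
$$w_{k+1}-w_k\ge2^{j-k-2}|u_j|\ge2^{j-k-3}w_k .$$
If $j\ge k$, then \eqref{ek} follows from $e_k\le w_k$. Let $j<k$ and $c=2-2^{j-k-1}$. The inequality $w_k\ge c|u_j|$ holds on all of $X$, hence $\wt R_kw_k\ge c|R_ku_j|$. So at our point, by \eqref{old},
$$e_k\le c\,|u_j-R_ku_j|\le2\,\frac{|u_k|+|u_j|}{2^{k-j}-1}\le2^{j-k+3}w_k .$$
This proves \eqref{ek}.

The function $\Phi$ is increasing and $1$-Lipschitz in $w$. By \eqref{vec},
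$$\Phi(R_ku_{k+1},w_k)\le\Phi(R_ku_{k+1},\wt R_kw_k)+e_k\le\wt R_k\Phi(u_{k+1},w_k)+e_k .$$
We insert this into \eqref{conv} with $w=w_k$ and integrate. Since $\wt R_k$ is a contraction on $L^1(X)$ and $w_k\le w_{k+1}$,
$$\frac1{32}\int\frac{|d_k|^2}{w_k}\,d\mu\le2\int\Phi(u_{k+1},w_{k+1})\,d\mu-2\int\Phi(u_k,w_k)\,d\mu+\int e_k\,d\mu .$$
By \eqref{ek}, the sum of the right-hand sides over $k\ge-N$ telescopes and is at most $C\norm{Mf}_1$. Finally, by the Cauchy--Schwarz inequality,
$$\int\Big(\sum_{k\ge-N}|d_k|^2\Big)^{1/2}d\mu\le\Big(\int2Mf\,d\mu\Big)^{1/2}\Big(\sum_{k\ge-N}\int\frac{|d_k|^2}{w_k}\,d\mu\Big)^{1/2}\le C\norm{Mf}_1 .$$
Now let $N\to\infty$.
\end{proof}

The running square function has a similar property.

\begin{Lem}\label{lem_s}
Suppose that $Sf<\infty$ a.e., and let $s_k=(\sum_{j\le k}|d_j|^2)^{1/2}$. Then, a.e.,
$$\sum_k\frac{|d_k|^2}{s_k}\le2\,Sf,\qquad\sum_k\big(s_k-\wt R_ks_k\big)_+\le C\,Sf .$$
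\end{Lem}

\begin{proof}
The first bound follows from $|d_k|^2\le2s_k(s_k-s_{k-1})$. For $j\le k-2$, \eqref{old} gives
$$|d_j-R_kd_j|=\Big|\frac{u_k-u_{j+1}}{2^{k-j-1}-1}-\frac{u_k-u_j}{2^{k-j}-1}\Big|\le6\cdot2^{j-k}\sum_{i=j}^{k}|d_i| .$$
By \eqref{vec} and the Cauchy--Schwarz inequality, $s_k\cdot\wt R_ks_k\ge\operatorname{Re}\sum_{j\le k-2}\overline{d_j}\,R_kd_j$. Thus
\begin{align*}
s_k\big(s_k-\wt R_ks_k\big)&\le|d_k|^2+|d_{k-1}|^2+6\sum_{j\le k-2}2^{j-k}\sum_{i=j}^k|d_j||d_i|\\
&\le C\sum_{j\le k}(k-j+1)2^{j-k}|d_j|^2,
\end{align*}
where we used $2|d_j||d_i|\le|d_j|^2+|d_i|^2$. Divide by $s_k$, use $s_k\ge s_j$, and sum over $k$. The result is at most $C\sum_j|d_j|^2/s_j\le C\,Sf$.
\end{proof}

The third lemma turns such an almost subinvariant sequence into atoms.

\begin{Lem}\label{lem_syn}
Let $w_k\ge0$, $k\in\ZZ$, be a nondecreasing sequence of functions with $w_k\to0$ a.e. as $k\to-\infty$. Put $e_k=(w_k-\wt R_kw_k)_+$. Let $F_k$ be functions such that
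$$A=\int\Big(\sup_kw_k+\sum_ke_k+\sum_k\frac{|F_k|^2}{w_k}\Big)d\mu<\infty .$$
Then, as $N\to\infty$, the sums $\sum_{-N\le k<N}Q_kF_k$ converge in $L^1(X)$ to $\sum_i\la_ia_i$, where the $a_i$ are $2$-atoms and $\sum_i|\la_i|\le CA$.
\end{Lem}

\begin{proof}
{\bf A majorant.} Put $y_k=w_k-e_k\ge0$ and $\sigma_k=w_k-y_{k-1}=(w_k-w_{k-1})+e_{k-1}$. Then $\sigma_k\ge0$, $\sum_k\norm{\sigma_k}_1\le A$, and
$$y_k\le\wt R_kw_k=\wt R_k(y_{k-1}+\sigma_k).$$
We iterate this inequality and use $\norm{y_n}_1\to0$ as $n\to-\infty$. By \eqref{exc} and $\prod_{i\ge1}(1-2^{-i})^{-1}\le4$ we get
$$y_k\le\sum_{j\le k}\wt R_k\wt R_{k-1}\cdots\wt R_j\sigma_j\le4W_k,\qquad\text{where}\quad W_k=\sum_{j\le k}v_j,\quad v_j=\wt R_j\sigma_j .$$
Write $F_k=F_k'+F_k''$, where $F_k'=F_k\chi_{\{w_k>2e_k\}}$.

{\bf The terms $F_k''$.} We have $|F_k''|\le|F_k|^2/w_k+2e_k$, so $\sum_k\norm{F_k''}_1\le2A$. By \eqref{simple}, $Q_kF_k''$ is an atom multiplied by a constant that does not exceed $13\norm{F_k''}_1$.

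{\bf The terms $F_k'$.} On the set $\{w_k>2e_k\}$ we have $w_k\le2y_k\le8W_k$. For $j\le k$ put $F_{j,k}=F_k'v_j/W_k$. Then $F_k'=\sum_{j\le k}F_{j,k}$ in $L^1(X)$, and
$$\sum_j\sum_{k\ge j}\norm{F_{j,k}}_{v_j}^2=\sum_k\int\frac{|F_k'|^2}{W_k}\,d\mu\le8A .$$
Let $\la_j=\norm{\sigma_j}_1^{1/2}(\sum_{k\ge j}\norm{F_{j,k}}_{v_j}^2)^{1/2}$. By the Cauchy--Schwarz inequality, $\sum_j\la_j\le3A$. By Lemma \ref{lem_H} with $w=v_j$, the series $\sum_{k\ge j}Q_kF_{j,k}$ converges in $L^1(X)$ to $C\la_j$ times a $2$-atom. The same lemma bounds the $L^1$ norms of all its partial sums by $C\la_j$. Summing over $j$ and using dominated convergence we finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
{\bf First inequality: $\norm f_1+\norm{Sf}_1\le C\norm{Mf}_1\le C\norm f_{at}$.} Since $R_kf\to f$ in $L^1(X)$ as $k\to\infty$, we have $\norm f_1\le\norm{Mf}_1$. The rest follows from Lemmas \ref{lem_MS} and \ref{lem_q}.

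{\bf Second inequality: $\norm{Mf}_1\le C(\norm f_1+\norm{Sf}_1)$.} Let $Sf\in L^1(X)$. By Lemma \ref{lem_s}, we may apply Lemma \ref{lem_syn} to $w_k=s_k$ and $F_k=d_k$, and then $A\le C\norm{Sf}_1$. It follows from \eqref{repr} that $P_{-N}f$ converges in $L^1(X)$ to a function $f_0$, and that
\begin{equation}\label{dec2}
f=f_0+\sum_i\la_ia_i,\qquad\sum_i|\la_i|\le C\norm{Sf}_1,
\end{equation}
with $2$-atoms $a_i$. We have $\norm{f_0}_1\le5\norm f_1$, and $Lf_0=0$ by \eqref{low}. So $f_0$ is a multiple of an atom of type (ii), and Lemma \ref{lem_q} gives the inequality. If $\ker L=\{0\}$, then $f_0=0$ and the term $\norm f_1$ is not needed.

{\bf Third inequality: $\norm f_{at}\le C\norm{Mf}_1$.} Consider a $2$-atom $a=(I-R(r))(\varphi w)$ and let $\Lambda\ge1$. Split $\varphi$ according to whether $|\varphi|\le\Lambda$ or $|\varphi|>\Lambda$. Since
$$\int_{\{|\varphi|>\Lambda\}}|\varphi|^{3/2}w\,d\mu\le\Lambda^{-1/2},$$
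we get $a=\Lambda a'+\Lambda^{-1/3}a''$, where $a'$ is an atom and $a''$ is a $3/2$-atom. Apply this to each term of \eqref{dec2} of type (i). By Lemmas \ref{lem_MS} and \ref{lem_q} we obtain $f=f'+f''$ with
$$\norm{f'}_{at}\le C\Lambda\norm{Mf}_1,\qquad\norm{Mf''}_1\le C\Lambda^{-1/3}\norm{Mf}_1 .$$
Fix $\Lambda$ such that $C\Lambda^{-1/3}\le1/2$, and repeat the procedure with $f''$ in place of $f$. The remainders tend to zero in $L^1(X)$, hence $\norm f_{at}\le2C\Lambda\norm{Mf}_1$.
\end{proof}

We record two consequences. By Lemma \ref{lem_q} and Theorem \ref{thmA},
\begin{equation}\label{qat}
\norm a_{at}\le Cq/(q-1)\qquad\text{for every $q$-atom } a .
\end{equation}
Next, let $\eta\in\Psi_\theta$ and $g\in L^1(X)$. By Theorem \ref{thmA}, \eqref{calc}, and the bound $\sum_k|\delta(2^{-k}z)|\le C$,
\begin{equation}\label{besov}
\norm{\eta(L)g}_{at}\le C\Big(\norm{\eta(L)g}_1+\sum_k\norm{D_k\eta(L)g}_1\Big)\le C\norm g_1\int_\Gamma|\eta(z)|\frac{|dz|}{|z|}.
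\end{equation}

\subsection{Proof of Theorem \ref{thmB}}
\begin{proof}
{\bf Proof of \eqref{B2}.} Let $\norm m_\infty\le1$. Since $m(L)$ is bounded on $L^1(X)$, it is enough to estimate $\norm{m(L)a}_{at}$ for atoms $a$. Atoms of type (ii) are annihilated. Let $a=g-R(r)g$ with $|g|\le w=\wt R(r)\sigma$ and $\norm\sigma_1\le1$. Then
$$m(L)a=(I-R(r))\,m(L+1/r)g+\eta(L)g,\qquad\eta(z)=\frac{rz}{1+rz}\big(m(z)-m(z+1/r)\big).$$
By Lemma \ref{lem_H}, $e^{-t/r}T_t$ is a contraction semigroup on $\HH_w$. Von Neumann's inequality yields $\norm{m(L+1/r)g}_w\le\norm g_w\le1$. So the first term is a $2$-atom, and \eqref{qat} applies. By Cauchy's estimates for $m'$ we have $|\eta(z)|\le C\min(r|z|,(r|z|)^{-1})$ on $\Gamma$. Thus \eqref{besov} bounds the second term.

{\bf Proof of \eqref{B3}.} For $\psi\in\Psi_\theta$ put $S_\psi f=(\sum_k|\psi(2^{-k}L)f|^2)^{1/2}$. If $|\psi(z)|\le B\min(|z|,|z|^{-1})^\e$, then all finite sums $m(z)=\sum_k\pm\psi(2^{-k}z)$ satisfy $\norm m_\infty\le C_\e B$. Khintchine's inequality and \eqref{B2} give
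\begin{equation}\label{khin}
\norm{S_\psi f}_1\le C_\e B\sup_{\norm m_\infty\le1}\norm{m(L)f}_1\le C_{\e,\theta}B\norm f_{at}.
\end{equation}
Since $S_\delta=S$, this and Theorem \ref{thmA} prove \eqref{B3}.

{\bf Upper bounds in \eqref{B1}.} Choose $\theta\in(\pi/2,\pi)$ with $\nu\theta<\pi/2$. Let $\phi$ be one of the functions $\phi_0(z)=\exp(-z^\nu)$ and $\phi_1(z)=z^\nu\exp(-z^\nu)$. The functions $\psi_\tau(z)=\tau z\phi'(\tau z)$ belong to $\Psi_\theta$ uniformly in $\tau\in[1,2]$. By Minkowski's inequality,
$$V_\phi f:=\Big(\sum_k\sup_{1\le\tau\le2}\big|\phi(\tau2^{-k}L)f-\phi(2^{-k}L)f\big|^2\Big)^{1/2}\le\int_1^2S_{\psi_\tau}f\,\frac{d\tau}\tau .$$
So $\norm{V_\phi f}_1\le C\norm f_{at}$ by \eqref{khin}. The functions $\phi_1$ and $\psi(z)=\phi_0(z)-(1+z)^{-1}$ are in $\Psi_\theta$, and
$$\sup_{t>0}|K_{t,\nu}f|\le Mf+S_\psi f+V_{\phi_0}f,\qquad G_\nu f\le S_{\phi_1}f+V_{\phi_1}f .$$
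Hence $\norm f_{H^1(L^\nu)}+\norm f_1+\norm{G_\nu f}_1\le C\norm f_{at}$.

{\bf Lower bounds in \eqref{B1}.} The operator $L^\nu$ satisfies \eqref{a0}. Let $M^\nu$ and $S^\nu$ be the operators $M$ and $S$ built from $L^\nu$. Since $(I+2^{-k}L^\nu)^{-1}=\int_0^\infty e^{-s}K_{2^{-k}s,\nu}\,ds$, the triangle inequality and Minkowski's inequality give
$$M^\nu f\le\sup_{t>0}|K_{t,\nu}f|,\qquad S^\nu f\le G_\nu f .$$
By Theorem \ref{thmA} applied to $L^\nu$, it remains to show that $\norm a_{at}\le C$ for every atom $a$ of $L^\nu$. For type (ii) this follows from $\ker L^\nu=\ker L$.

An atom of type (i) has the form $a=g-(I+(rL)^\nu)^{-1}g$. By \eqref{kato} for $\wt T_t$ and the second inequality in \eqref{exc}, its size condition implies
$$|g|\le C\sum_{k\in\ZZ}2^{-\nu|k|}\wt R(2^kr)\sigma,\qquad\norm\sigma_1\le1 .$$
So we can write $g=C\sum_k2^{-\nu|k|}g_k$ with $|g_k|\le\wt R(2^kr)\sigma$. Then
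$$a=C\sum_k2^{-\nu|k|}\Big(\big(g_k-R(2^kr)g_k\big)+\eta_k(L)g_k\Big),\qquad\eta_k(z)=\frac1{1+2^krz}-\frac1{1+(rz)^\nu}.$$
Each $g_k-R(2^kr)g_k$ is an atom of $L$. The functions $\eta_k$ are uniformly bounded, and they decay like a fixed power of $|z|$ outside the range between $|z|=1/r$ and $|z|=2^{-k}/r$. Thus $\norm{\eta_k(L)g_k}_{at}\le C(1+|k|)$ by \eqref{besov}, and the series converges in $\Hat$ with a bounded sum.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
\begin{proof}
We always have $Mf\le\sup_{t>0}|T_tf|$, so $\norm f_{at}\le C\norm f_{H^1(L)}$ by Theorem \ref{thmA}.

{\bf Sufficiency of \eqref{a1}.} Let $B$ be the supremum in \eqref{a1}. Atoms of type (ii) are invariant under $T_t$. Let $a=g-R(r)g$ with $|g|\le w=\wt R(r)\sigma$ and $\norm\sigma_1\le1$. By \eqref{exc},
$$\sup_{t\le r}|T_ta|\le e\,\big(w+\wt R(r)w\big),$$
and the right-hand side has integral at most $2e$. Next, $T_ta=rLT_tR(r)g$ tends to zero in $L^1(X)$ as $t\to\infty$, and $\norm{LT_ta}_1\le4B^2r/t^2$. Therefore
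$$\Big\|\sup_{t\ge r}|T_ta|\Big\|_1\le\int_r^\infty\norm{LT_ta}_1dt\le4B^2 .$$

{\bf Necessity of \eqref{a1}.} Suppose that $T_t$ is positive, that $H^1(L)=\Hat$, and that \eqref{a1} fails. A finite lower semicontinuous seminorm on a Banach space is bounded, so
\begin{equation}\label{C0}
\norm f_{H^1(L)}\le C_0\norm f_{at}
\end{equation}
for some $C_0$. Fix an integer $N\ge1$ and let $\e>0$.

By \cite[Thm.~II.4.6]{EN}, the failure of \eqref{a1} means that the norms $|\xi|\,\|(\alpha+i\xi+L)^{-1}\|$ are unbounded for $\alpha>0$ and $\xi\in\RR\setminus\{0\}$. Choose $\alpha,\xi$ for which this quantity exceeds $1/\e$. The norm of the resolvent is at most $1/\alpha$, so $\alpha<\e|\xi|$. Hence there is $h$ in the domain of $L$ with $\norm h_1=1$ and $\norm{(L+i\xi)h}_1\le2\e|\xi|$. Rescaling time does not affect \eqref{C0}, and $T_t$ commutes with complex conjugation. So we may assume that $\xi=1$, and then
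\begin{equation}\label{eig}
\norm{T_th-e^{it}h}_1\le2\e t,\qquad t>0 .
\end{equation}

We now produce higher harmonics of $h$. For $n\ge1$ let $\Theta_n(z)=|z|e^{in\arg z}$, and let $\Theta$ be its real or imaginary part. A function $|z|\vartheta(\arg z)$ is convex if $\vartheta+\vartheta''\ge0$. Thus both functions $n^2|z|\pm\Theta(z)$ are convex and positively homogeneous. Jensen's inequality for the positive operator $T_t$, applied to both of them, gives
$$|T_t\Theta(h)-\Theta(T_th)|\le n^2\big(T_t|h|-|T_th|\big).$$
By \eqref{eig}, the integral of the right-hand side is at most $2n^2\e t$. Since $\Theta_n$ is $n$-Lipschitz, the functions $h_n=\Theta_n(h)$ satisfy
\begin{equation}\label{harm}
\norm{T_th_n-e^{int}h_n}_1\le6n^2\e t,\qquad t>0 .
\end{equation}

Put $c_n=(1-|n-2N|/N)_+$ and $g=\sum_nc_nh_n$. The polynomial $\sum_nc_ne^{in\vartheta}$ is a modulated Fej\'er kernel, so its modulus has mean value one. Replacing $h$ by $e^{i\beta}h$ with a suitable $\beta$, we may therefore assume that $\norm g_1\le1$. By \eqref{simple}, $f=\delta(L/N)g$ is an atom. By \eqref{harm} and the integral formula for the resolvent, for $0\le t\le2\pi$ we have
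$$\big\|T_tf-|h|\,Z(t+\arg h)\big\|_1\le C_N\e,\qquad\text{where}\quad Z(\vartheta)=\sum_nc_n\,\delta(-in/N)\,e^{in\vartheta}.$$
For $1\le y\le3$,
$$\operatorname{Re}\delta(-iy)=\frac{3y^2}{(4+y^2)(1+y^2)}\ge\frac15 .$$
Since $\sum_nc_n=N$, we get $|Z(0)|\ge N/5$. Choose a finite set $E\subset(0,2\pi]$, depending only on $N$, such that $\max_{t\in E}|Z(t+\vartheta)|\ge N/6$ for all $\vartheta$. Then \eqref{C0} gives
$$C_0\ge\Big\|\max_{t\in E}|T_tf|\Big\|_1\ge N/6-C_N\,\e\cdot\#E .$$
Letting $\e\to0$ and then $N\to\infty$, we arrive at a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
\begin{proof}
{\bf Part (1).} For $a=g-R(r)g$ we have $\int ab\,d\mu=\int g\,(b-R(r)^*b)\,d\mu$. Take the supremum first over $g$ and then over $\sigma$ and $r$. This shows that $\norm b_{BMO_p}$ is the supremum of $|\int ab\,d\mu|$ over all $q$-atoms of type (i), where $1/p+1/q=1$. For $p=1$ the supremum is over atoms of type (i).

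As $s\to\infty$, $R(s)a$ tends to zero in $L^1(X)$ for $q$-atoms of type (i), while $R(s)a=a$ for type (ii). So if $f\in\Hat$ and $R(s)f\to0$, then the terms of type (ii) in any atomic decomposition of $f$ add up to zero. Hence $|\int fb\,d\mu|\le\norm f_{at}\norm b_{BMO_1}$, and the first assertion follows. Taking for $f$ a $q$-atom and using \eqref{qat} we get the second.

{\bf Part (2).} Now $R_k$ and $\wt R_k$ are contractions on $L^p(X)$ for $1\le p<\infty$, and $\wt R_k1\le1$. Let $f\in L^1(X)\cap L^2(X)$, $1<p<2$, and $\la>0$.

We first check that $\norm{Sf}_p\le C_p\norm f_p$. The function $\Phi_\la(z)=\Phi(z,\la)-\la$ is convex, increases with $|z|$, and vanishes at $0$. By Jensen's inequality, $\int\Phi_\la(R_ku)\,d\mu\le\int\Phi_\la(u)\,d\mu$. With $w=\la$, the right-hand side of \eqref{conv} is nonnegative everywhere, and \eqref{conv} holds on $\{Mf\le\la\}$. Integrating and telescoping, we obtain
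$$\int_{\{Mf\le\la\}}(Sf)^2d\mu\le64\la\int\Phi_\la(f)\,d\mu\le64\int\min\big(\la|f|,|f|^2\big)\,d\mu .$$
Consequently,
$$\mu\{Sf>\la\}\le\mu\{Mf>\la\}+64\int\min\big(|f|/\la,|f|^2/\la^2\big)\,d\mu .$$
The Dunford--Schwartz theorem bounds $M$ on $L^p(X)$, so integration in $\la$ gives the claim.

The identity \eqref{par} on $L^2(X)$, applied to the operators and to their adjoints, shows that
\begin{equation}\label{L2}
\sum_k\norm{d_k}_2^2\le\norm f_2^2,\qquad\Big\|\sum_kQ_kF_k\Big\|_2^2\le C\sum_k\norm{F_k}_2^2 .
\end{equation}
By \eqref{repr} and \eqref{low}, we have $f=f_0+\sum_kQ_kd_k$ in $L^2(X)$, where $T_tf_0=f_0$. By Fatou's lemma, $\norm{f_0}_q\le5\norm f_q$ for $1\le q\le2$. With $s_k$ as in Lemma \ref{lem_s}, put
$$f_1=\sum_kQ_k\big(d_k\chi_{\{s_k>2\la\}}\big),\qquad f_2=f_0\chi_{\{|f_0|>2\la\}},\qquad f_3=f-f_1-f_2,$$
and let $Y=Sf+|f_0|$. By \eqref{L2}, $\norm{f_3}_2^2\le C\int\min(Y,\la)^2d\mu$.

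To estimate $f_1$, let $w_k=(s_k-\la)_+$. Since $\wt R_ks_k\le\wt R_kw_k+\la$, we have
$$(w_k-\wt R_kw_k)_+\le(s_k-\wt R_ks_k)_+\,\chi_{\{Sf>\la\}} .$$
Also $w_k\ge s_k/2$ on $\{s_k>2\la\}$. Lemmas \ref{lem_s} and \ref{lem_syn}, together with \eqref{qat}, give $\norm{f_1}_{at}\le C\int_{\{Sf>\la\}}Sf\,d\mu$.

To estimate $f_2$, let $v=(|f_0|-\la)_+$. From $|f_0|\le\wt T_t|f_0|$ we get $v\le\wt T_tv$, and equality holds because $\wt T_t$ is a contraction on $L^1(X)$. Since $|f_2|\le2v$, it follows that $Mf_2\le2v$. So $\norm{f_2}_{at}\le C\norm v_1$ by Theorem \ref{thmA}.

Altogether,
$$\mu\{|Uf|>\la\}\le\frac C\la\int_{\{Y>\la\}}Y\,d\mu+\frac C{\la^2}\int\min(Y,\la)^2d\mu .$$
Multiplying by $\la^{p-1}$ and integrating in $\la$, we conclude that $\norm{Uf}_p\le C_p\norm Y_p\le C_p\norm f_p$.
\end{proof}

\section{Applications}\label{sec4}

\subsection{Sums of operators}
If $\nu_i<1$, then $L_i^{\nu_i}$ satisfies \eqref{a1}. Indeed, apply \eqref{calc} to $tz^{\nu_i}\exp(-tz^{\nu_i})$. So all factors $T_t^{[i]}=\exp(-tL_i^{\nu_i})$ in Corollary \ref{cor_sum} satisfy \eqref{a0} and \eqref{a1}. By Fubini's theorem their product $T_t$ satisfies \eqref{a0}. By the Leibniz rule,
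$$\norm{t\,\partial_tT_t}_{L^1\to L^1}\le\sum_{i=1}^N\big\|t\,\partial_tT_t^{[i]}\big\|_{L^1\to L^1}.$$
Corollary \ref{cor_sum} now follows from Theorems \ref{thmB} and \ref{thmC}.

\subsection{Nondoubling spaces}
The heat semigroup of $L_G$ is convolution with probability densities of the form
$$h_t(x)=t^{-3/2}\exp\big(-\rho(x)^2/(4t)\big)\,\omega(x),$$
where $\rho$ is the distance to the identity and $\omega\ge0$ does not depend on $t$, see \cite{SV}. Hence
$$|t\,\partial_th_t|\le\big(3/2+\rho^2/(4t)\big)h_t\le Ch_{2t},$$
and \eqref{a1} holds.

For a bounded semigroup, \eqref{a1} forces the $L^1$ spectrum of $L$ into a sector of half-angle smaller than $\pi/2$. The $L^1$ spectrum of the Ornstein--Uhlenbeck operator is the closed right half-plane. On a real hyperbolic space it is a parabolic region tangent to the imaginary axis at $0$, see \cite[Sec.~4.3 and 5.7]{Dav}. So \eqref{a1} fails for these two positive semigroups, and Theorems \ref{thmB} and \ref{thmC} give Corollary \ref{cor_exp}.

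\subsection{Martingales}\label{ssec_mart}
Let $E_0,\dots,E_n=I$ be the conditional expectations of a finite filtration, and put $E_{-1}=0$. For $\Lambda>1$ let
$$L=\sum_{i=0}^n\Lambda^i(E_i-E_{i-1}).$$
Summation by parts shows that $T_t$ and $K_{t,1/2}$ are combinations of the $E_i$ with nonnegative coefficients whose sum is at most one. Thus \eqref{a0} holds, and $\ker L=\{0\}$. As $\Lambda\to\infty$,
$$\sup_{t>0}|K_{t,1/2}f|\to\max_i|E_if|,\qquad G_{1/2}f\to\frac12\Big(\sum_i|E_if-E_{i-1}f|^2\Big)^{1/2}$$
pointwise and in $L^1(X)$. By Theorem \ref{thmB}, the $L^1$ norms of the two limits are comparable with absolute constants. This is Davis' inequality.

\end{document}
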